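\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}^1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\baselineskip=16pt

\title[Kernel bundles on $k$-gonal curves]{Stability of kernel bundles on $k$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{kernel bundle, linear stability, gonality, Brill-Noether theory}

\subjclass[2020]{14H60, 14H51}


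\begin{abstract}
Let $X$ be a general $k$-gonal curve of genus $g\geq 2$ over $\mathbb{C}$, with pencil $H$. We prove that the kernel bundle $M_L$ of any generated line bundle $L$ on $X$ is (semi)stable if and only if $|L|$ is linearly (semi)stable. This proves a conjecture of Mistretta and Stoppino for the general curve of every gonality. The proof applies also to all trigonal curves, and to incomplete series of degree $d$ and dimension $r$ with $d\leq\min\{kr,g+r\}$. We then determine the stability of $M_L$ when $L$ is a general point of any component of $W^r_d(X)$, $r\geq 2$, $d\le g+r$, and $L$ is generated. If $H^0(L\otimes H^{-1})=0$, it is stable. Otherwise it is stable, strictly semistable or unstable according as $d<kr$, $d=kr$ or $d>kr$. It follows that, for $d<kn$ and $d\leq g+n$, a stable bundle of rank $n$ and degree $d$ with $n+1$ independent sections exists if and only if $W^n_d(X)\neq\emptyset$.
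\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex smooth projective curve of genus $g\geq 2$. A generated linear series $(L,V)$ of degree $d$ and dimension $r\geq 1$ consists of a line bundle $L$ of degree $d$ and a subspace $V\subseteq H^0(L)$ of dimension $r+1$ which generates $L$. Its kernel bundle $M_V$ is given by
$$0\rightarrow M_V\rightarrow V\otimes\cO\rightarrow L\rightarrow 0,$$
and is written $M_L$ when $V=H^0(L)$. Up to a twist, $M_V^*$ is the pull-back of the tangent bundle of $\mathbb{P}^r$.

A subspace $W\subset V$ with $2\leq\dim W\leq r$ generates a subsheaf $L_W\subseteq L$, and the kernel bundle $M_W$ of $(L_W,W)$ is a subbundle of $M_V$. Following Mumford \cite{mu}, the series $(L,V)$ is called linearly stable (respectively linearly semistable) if, for all such $W$,
$$\frac{\deg L_W}{\dim W-1}>\frac{d}{r}\qquad(\text{respectively }\geq).$$
This is the usual slope inequality, tested only on the subbundles $M_W$. Hence (semi)stability of $M_V$ implies linear (semi)stability. Mistretta and Stoppino conjectured the converse for all complete series \cite[Conjecture 8.7]{ms}, and for incomplete series such that $d/r$ is at most the gonality of $X$ \cite[Conjecture 8.6]{ms}.

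For complete series the converse was proved in \cite{ms} when $d-2r$ is at most the Clifford index of $X$, and in \cite{ct} when $X$ is general or hyperelliptic. Incomplete series with $d\leq g+r$ on a general curve, and some series on curves on K3 surfaces, are treated in \cite{lu}. A hypothesis on $X$ is needed, since in \cite{cmt} the conjecture for complete series was shown to fail on smooth plane curves of degree $7$. Thus, for the general curve of given gonality, the conjecture was known when the gonality is minimal or maximal. Here we prove it for every gonality.

Fix an integer $k$ with $2\leq k\leq\frac{g+3}{2}$ and a morphism $f:X\rightarrow\PP$ of degree $k$, and put $H:=f^*\cO(1)$. We say that $X$ is a general $k$-gonal curve if $f$ is a general point of the Hurwitz space. Our main result is the following (see Theorem \ref{tmain}).

\medskip
\noindent\textbf{Theorem 1}\, \textit{Let $X$ be a general $k$-gonal curve, or any curve with $k\leq 3$. Let $(L,V)$ be a generated linear series such that $V=H^0(L)$ or $d\leq\min\{kr,g+r\}$. Then
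\begin{enumerate}
\item if $M_V$ is not stable, each of its stable subbundles of maximal slope has the form $M_W$;
\item $M_V$ is (semi)stable if and only if $(L,V)$ is linearly (semi)stable.
\end{enumerate}}

We make no claim about incomplete series with $d>g+r$. When $|L|$ does not contain the pencil, the situation is the same as on a general curve (see Theorem \ref{tnoH}).

\medskip
\noindent\textbf{Theorem 2}\, \textit{Let $X$ be as in Theorem 1 and let $(L,V)$ be a generated linear series with $d\leq g+r$ and $H^0(L\otimes H^{-1})=0$. Then $M_V$ is semistable, and it is stable except possibly when $d=g+r$ and $r$ divides $g$.}
\medskip

Butler \cite{bu} conjectured that the kernel bundle of a general linear series on a general curve is semistable. This was proved in \cite{bbn}, and stability was settled in \cite{fl}. On a general $k$-gonal curve the locus $W^r_d(X)$ can have several components, of different dimensions (see \cite{pf}, \cite{jr}, \cite{cj} and \cite{la}), and the question arises for each of them. We answer it for all the components (see Theorem \ref{tgen}).

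\medskip
\noindent\textbf{Theorem 3}\, \textit{Let $X$ be a general $k$-gonal curve, $r\geq 2$ and $d\leq g+r$. Let $L$ be a general point of an irreducible component of $W^r_d(X)$ and assume that $L$ is generated. If $H^0(L\otimes H^{-1})=0$, then $M_L$ is stable. If $H^0(L\otimes H^{-1})\neq 0$, then
\begin{enumerate}
\item for $d<kr$, $M_L$ is stable;
\item for $d=kr$, $M_L$ is strictly semistable;
\item for $d>kr$, $M_L$ is not semistable and its stable subbundles of maximal slope are isomorphic to $H^{-1}$.
\end{enumerate}}

The line bundle $L$ in Theorem 3 is automatically generated unless $|L|$ is composed with the pencil (Lemma \ref{lbpf}). The generality of $L$ cannot be dropped (Remark \ref{rspecial}).

Let $B(n,d,j)$ be the locus of stable bundles of rank $n$ and degree $d$ with at least $j$ independent sections. For a Petri curve and $d\leq g+n$, the non-emptiness of $B(n,d,n+1)$ is determined in \cite{bp}. For $k$-gonal curves we obtain the following (see Theorem \ref{tbn}).

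\medskip
\noindent\textbf{Theorem 4}\, \textit{Let $X$ be a general $k$-gonal curve, $n\geq 2$, $d<kn$ and $d\leq g+n$. Then
\begin{enumerate}
\item $B(n,d,n+1)\neq\emptyset$ if and only if $W^n_d(X)\neq\emptyset$;
\item if $g-(n+1)(g-d+n)\leq 0$, then $B(n,d,n+2)=\emptyset$.
\end{enumerate}}

On a general curve, the Brill-Noether theorem applied to the determinant shows that a generated bundle $T$ of rank $s$ with $H^0(T^*)=0$ has slope at least $1+\frac{g}{s+1}$. This gives the semistability of $M_L$ (see \cite[Theorem 2]{bu} and \cite[Lemma 3.1 and Proposition 3.5]{bp}). On a $k$-gonal curve the bound is false. We prove instead that a stable generated bundle which violates it, and has slope at most $k$, has only $s+1$ independent sections. For this we study the direct image on $\PP$ of a dual span of rank $2$. The only property of $f$ which enters the proofs of Theorems 1 and 2 is the inequality (\ref{eineq}), which we deduce from a theorem of H.~Larson \cite{la}.

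\medskip
{\it Notation}

The canonical bundle of $X$ is $K$ and the slope of a bundle $E$ is $\mu(E)$. Sheaves on $\PP$ are written with script letters, and $\cO(a)$ always means $\cO_{\PP}(a)$. A bundle on $\PP$ is balanced if the degrees of its line bundle summands differ by at most $1$. The morphism $f$ is fixed throughout. We shall often use that $k\leq g$, which follows from $k\leq\frac{g+3}{2}$ and $g\geq2$.

\section{General results}

Let $A$ be a line bundle on $X$ with $H^0(A)\neq 0$. The bundle $f_*A$ has rank $k$ and degree $\deg A-g+1-k$. Write $f_*A=\cP\oplus\cQ$, where the summands of $\cP$ have non-negative degree and those of $\cQ$ have negative degree. Thus $\cP$ is the subsheaf generated by the global sections. We say that $A$ has type $(\ell,m,y)$, where
$$\ell:=\rk\cP,\qquad m:=\deg\cP=h^0(A\otimes H^{-1}),\qquad y:=h^1(A).$$
Then $h^0(A)=\ell+m$ and $\deg\cQ=-y-(k-\ell)$. If $\ell=1$, the sections of $A$ generate a subsheaf $H^m$ and come from $H^0(\cO(m))$; that is, $|A|$ is composed with the pencil. Define
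$$u(\ell,m,y):=\ell y+(k-\ell)m.$$
By Riemann-Roch on $\PP$,
\begin{equation}\label{eu}
u(\ell,m,y)=h^1(\cP^*\otimes\cQ)\leq h^1(\End f_*A),
\end{equation}
with equality if $\cP$ and $\cQ$ are balanced.

We shall use the following results of H.~Larson.

\begin{theorem}\label{tlarson}
Let $X$ be a general $k$-gonal curve.
\begin{enumerate}
\item Let $\cG$ be a bundle of rank $k$ on $\PP$. The locus of line bundles $A$ with $f_*A\cong\cG$ is non-empty if and only if $h^1(\End\cG)\leq g$. In that case it has pure dimension $g-h^1(\End\cG)$.
\item Let $r\geq 0$ and $y:=g-d+r\geq 0$, and let $Z$ be an irreducible component of $W^r_d(X)$. A general point of $Z$ has type $(\ell,m,y)$, where
$$\ell+m=r+1,\qquad \dim Z=g-u(\ell,m,y),$$
and either $m=0$ or $y\geq k-\ell$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.2]{la}. For $y>0$, part (2) is \cite[Corollary 1.3 and Lemma 2.2]{la}, where our $m$ is denoted by $\ell$. For $y=0$ it is immediate, because $Z=\Pic^d(X)$ and $m=\max\{0,r+1-k\}$.

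From (\ref{eu}) and part (1) we get

\begin{corollary}\label{cdim}
On a general $k$-gonal curve, the line bundles of type $(\ell,m,y)$ form a locus of dimension at most $g-u(\ell,m,y)$, which is empty if this number is negative.
\end{corollary}

The next proposition takes the place of the Brill-Noether inequality.

\begin{proposition}\label{pineq}
Let $X$ be a general $k$-gonal curve, or any curve with $k\leq 3$. Let $A$ be a line bundle and $\cE\subseteq f_*A$ a subsheaf of rank $\ell\geq 1$ and degree $e$. Then
\begin{equation}\label{eineq}
\ell\deg A\geq(\ell-1)(g+\ell)+ke.
\end{equation}
Moreover, if $\ell=k$, then
\begin{equation}\label{efull}
\deg A\geq g+k-1+e.
\end{equation}
\end{proposition}

\begin{proof}
Inequality (\ref{efull}) says that $\deg f_*A\geq\deg\cE$. For (\ref{eineq}) we may replace $\cE$ by its saturation. Let $\cG:=f_*A/\cE$. Then
$$\chi(\cE^*\otimes\cG)=\ell(\deg A-g+1-\ell)-ke,$$
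so (\ref{eineq}) is equivalent to $\chi(\cE^*\otimes\cG)\geq -g$. Since $\cE^*\otimes\cG$ is a quotient of $\End f_*A$, on a general $k$-gonal curve Theorem \ref{tlarson}(1) gives
$$h^1(\cE^*\otimes\cG)\leq h^1(\End f_*A)\leq g,$$
as required.

Now let $f$ be arbitrary. If $\ell=k$, then $\cG=0$ and there is nothing to prove. If $\ell=1$, there is a non-zero map $H^e\rightarrow A$, so $\deg A\geq ke$, which is (\ref{eineq}). If $\ell=k-1$, then $\cG^*$ is a line subbundle of
$$(f_*A)^*\cong f_*(A^{-1}\otimes K\otimes H^2)$$
with quotient $\cE^*$, and the case of rank $1$ gives $\chi(\cG\otimes\cE^*)\geq -g$. For $k\leq 3$ these are all the cases.
\end{proof}

For a general $k$-gonal curve the following lemma is contained in \cite{ba}.

\begin{lemma}\label{lpowers}
Let $X$ be as in Proposition \ref{pineq}. If $0\leq kj\leq g$, then $H^0(H^j)=f^*H^0(\cO(j))$.
\end{lemma}

\begin{proof}
The bundle $\cO(j)$ is a direct summand of $f_*H^j$. If there were further sections, $f_*H^j$ would contain $\cO(j)\oplus\cO$, and (\ref{eineq}) would give $2kj\geq g+2+kj$.
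\end{proof}

\section{Generated bundles of small slope}

In this section and the next, $X$ is a general $k$-gonal curve or any curve with $k\leq 3$.

Let $T$ be a generated bundle on $X$ of rank $s\geq 1$ and degree $\delta$, with $H^0(T^*)=0$. Then $h^0(T)\geq s+1$, and a general subspace of $H^0(T)$ of any dimension at least $s+1$ generates $T$. Let $U\subseteq H^0(T)$ be a generating subspace of dimension $s+t$ and put $W:=U^*$. The dual span $(F,W)$ of $(T,U)$ is defined by
\begin{equation}\label{edual}
0\rightarrow T^*\rightarrow W\otimes\cO\rightarrow F\rightarrow 0.
\end{equation}
The bundle $F$ has rank $t$ and determinant $A:=\det T$. Since $H^0(T^*)=0$ we have $W\subseteq H^0(F)$, and since $U\subseteq H^0(T)$ we have $H^0(F^*)=0$.

Let $\cE\subseteq f_*F$ be the subsheaf generated by $W$ and let $e:=\deg\cE$. On $\PP$ there is an exact sequence
\begin{equation}\label{eline}
0\rightarrow\cN\rightarrow W\otimes\cO\rightarrow\cE\rightarrow 0.
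\end{equation}

\begin{remark}\label{rN}
\begin{enumerate}
\item The evaluation map in (\ref{edual}) factors through $f^*\cE$. Hence $f^*\cN$ is a subbundle of $T^*$.
\item Since $H^0(\cN)=0$, all the summands of $\cN$ have negative degree. Therefore
$$e\geq\rk\cN=s+t-\rk\cE\geq 0,$$
and the first inequality is an equality only if $\cN\cong\cO(-1)^{\oplus e}$.
\end{enumerate}
\end{remark}

For the rest of the section we assume that
\begin{equation}\label{esmall}
\mu:=\mu(T)\leq 1+\frac{g}{s+1}.
\end{equation}
Equivalently, $(s+1)\delta\leq s(g+s+1)$. In particular, $\delta<g+s$.

We first take $t=1$.

\begin{lemma}\label{lone}
If the inequality (\ref{esmall}) is strict, then $T^*$ has a subbundle $H^{-j}$ with $0<kj\leq g$.
\end{lemma}

\begin{proof}
Choose $U$ of dimension $s+1$, so that $F=A$, and let $\ell:=\rk\cE$. If $\ell=s+1$, then (\ref{eineq}) gives $(s+1)\delta\geq s(g+s+1)$, contrary to the hypothesis. Hence $\cN$ has rank $s+1-\ell>0$. From (\ref{eineq}) and $g\geq(s+1)(\mu-1)$ we obtain
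$$ke\leq\ell s\mu-(\ell-1)\big((s+1)(\mu-1)+\ell\big)=(s+1-\ell)(\mu+\ell-1).$$
So $\cN$ has a summand $\cO(-j)$ with $j\geq 1$ and
$$kj\leq\mu-1+\ell\leq\frac{g}{2}+k.$$
If $j=1$, then $kj=k\leq g$. If $j\geq 2$, then $kj\leq 2k(j-1)\leq g$. Now apply Remark \ref{rN}(1).
\end{proof}

We now take $t=2$. Let $B\subset F$ be a line subbundle and put
$$B':=F/B,\qquad \cE_1:=\cE\cap f_*B,\qquad \cE_2:=\cE/\cE_1\subseteq f_*B'.$$
Since $W$ generates $B'$, the map $f^*\cE_2\rightarrow B'$ is surjective. In particular $\cE_2\neq 0$. As $H^0(F^*)=0$, it also follows that
\begin{equation}\label{equot}
\text{if }\cE_2\cong\cO(c),\text{ then }B'\cong H^c\text{ and }c\geq 1.
\end{equation}

\begin{lemma}\label{ltwo}
Let $t=2$ and $\ell:=\rk\cE-1$. Suppose that $\deg B\geq 0$ and $\cE_1\neq 0$. Then
\begin{enumerate}
\item one of $\cE_1$, $\cE_2$ has rank $1$;
\item if one of them is isomorphic to $\cO(b)$, then $f_*A$ has a subsheaf of rank $\ell$ and degree $e+(\ell-1)b$, and
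\begin{equation}\label{ekey}
\ell\delta\geq(\ell-1)(g+\ell+kb)+ke.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\leq q$ be the two ranks and suppose that $p\geq 2$. Both $B$ and $B'$ have non-negative degree, and $q\leq k\leq g$. Adding the inequalities (\ref{eineq}) for $\cE_1\subseteq f_*B$ and $\cE_2\subseteq f_*B'$, we get
\begin{align*}
q\delta&\geq(q-1)(g+q)+(p-1)(g+p)+ke\\
&=qg+q(q-1)+(p-2)g+p(p-1)+ke\\
&>q\big(g+(q-1)+(p-2)+e\big).
\end{align*}
By Remark \ref{rN}(2), $p+q+e\geq s+2$. Hence $\delta>g+s-1$, that is, $\delta\geq g+s$. This contradicts (\ref{esmall}).

(2) Suppose that $\cE_1\cong\cO(b)$. There is a non-zero map $H^b\rightarrow B$, so
$$\cE_2(b)\subseteq f_*(B'\otimes H^b)\subseteq f_*(B'\otimes B)=f_*A.$$
If $\cE_2\cong\cO(b)$, we get $\cE_1(b)\subseteq f_*A$ in the same way. In both cases the subsheaf has rank $\ell$ and degree $e-b+\ell b$, and (\ref{ekey}) follows from (\ref{eineq}).
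\end{proof}

The count of decomposable vectors in the next proof is due to Paranjape and Ramanan \cite{pr}.

\begin{proposition}\label{pzero}
If $t=2$, the map $W\otimes\cO\rightarrow f_*F$ is not injective. Equivalently, $e>0$.
\end{proposition}

\begin{proof}
Suppose that $\cE=W\otimes\cO$. Let $0\neq w\in W$ and let $B\subset F$ be the line subbundle with $w\in H^0(B)$. Lemma \ref{ltwo} applies with $\ell=s+1$ and $e=0$. If $\cE_2\cong\cO(c)$, then (\ref{equot}) and (\ref{ekey}) give $(s+1)\delta>s(g+s+1)$, contradicting (\ref{esmall}). So $\cE_1$ has rank $1$. It follows that $W\cap H^0(B)=\mathbb{C}w$ and that $f_*A$ contains $\cE_2\cong\cO^{\oplus(s+1)}$.

Since $w$ was arbitrary, the kernel of $\bigwedge^2W\rightarrow H^0(A)$ contains no non-zero decomposable vector. The decomposable vectors form a cone of dimension $2s+1$, so
$$h^0(A)\geq 2s+1\geq s+2.$$
As $f_*A$ has at least $s+1$ summands of non-negative degree, it contains $\cO^{\oplus(s+2)}$ or $\cO^{\oplus s}\oplus\cO(1)$. By (\ref{eineq}),
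$$(s+2)\delta\geq(s+1)(g+s+2)\qquad\text{or}\qquad(s+1)\delta\geq s(g+s+1)+k.$$
Both inequalities contradict (\ref{esmall}).
\end{proof}

\begin{proposition}\label{psections}
Let $T$ be a generated bundle of rank $s$ with $H^0(T^*)=0$ and
$$\mu(T)\leq\min\Big\{k,\ 1+\frac{g}{s+1}\Big\}.$$
If all non-zero subsheaves of $T$ of rank less than $s$ have slope less than $k$, then $h^0(T)=s+1$. In particular, this holds if $T$ is stable.
\end{proposition}

\begin{proof}
Suppose that $h^0(T)\geq s+2$ and choose $U$ with $t=2$. Put $\ell:=\rk\cE-1$ and let $\cO(b)$ be a summand of $\cE$ of maximal degree. By Proposition \ref{pzero} and Remark \ref{rN}(2),
\begin{equation}\label{etop}
(\ell+1)b\geq e>0,\qquad e\geq s+1-\ell\geq 0.
\end{equation}
Let $B\subset F$ be the line subbundle containing the image of the induced map $H^b\rightarrow F$. Then $\deg B\geq kb>0$ and $\cO(b)\subseteq\cE_1$.

Suppose first that $\cE_2\cong\cO(c)$, so that $B'\cong H^c$ with $c\geq 1$. Let $W_2\subseteq H^0(\cO(c))$ be the image of $W$ and write $\dim W_2=n+1$. Then $1\leq n\leq c$. Since
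$$ks\geq\delta=\deg B+kc>kn,$$
we have $n<s$. Hence the kernel $W_1=W\cap H^0(B)$ of $W\rightarrow W_2$ is non-zero. Let $M$ be the kernel of $W_2\otimes\cO\rightarrow B'$. By the snake lemma, the cokernel of $T^*\rightarrow M$ is isomorphic to that of $W_1\otimes\cO\rightarrow B$, which is a torsion sheaf. So $M^*$ is a subsheaf of $T$ of rank $n<s$ and slope $kc/n\geq k$, a contradiction.

Therefore $\rk\cE_2\geq 2$. By Lemma \ref{ltwo}(1), $\cE_1=\cO(b)$ and $2\leq\ell=\rk\cE_2\leq k$. If $\ell=k$, then Lemma \ref{ltwo}(2), (\ref{efull}) and (\ref{etop}) give $\delta\geq g+k-1+e\geq g+s$, which is impossible. So $\ell+1\leq k$, and (\ref{etop}) gives
$$kb\geq e\geq s+1-\ell.$$
We substitute this in (\ref{ekey}), and then use $g+s+1\geq(s+1)\mu$ and $k\geq\mu$:
\begin{align*}
\ell\delta&\geq(\ell-1)(g+s+1)+ke\\
&\geq(\ell-1)(g+s+1)+k(s+1-\ell)\\
&\geq(\ell-1)(s+1)\mu+(s+1-\ell)\mu=\ell\delta.
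\end{align*}
Equality must hold throughout. Hence $s+1-\ell=e>0$ and $\mu=k$. By Remark \ref{rN}, there is a surjection $T\rightarrow H^{\oplus e}$. Its kernel has slope $k$ and rank $s-e=\ell-1$, which is positive and less than $s$. This is again a contradiction.
\end{proof}

\section{Linear stability}

Let $(L,V)$ be a generated linear series of degree $d$ and dimension $r$. Let $S\subseteq M_V$ be a subbundle of rank $s\geq 1$ and put $T:=S^*$. Since $H^0(M_V)=0$, we have $H^0(T^*)=0$. The image $U$ of $V^*\rightarrow H^0(T)$ generates $T$, so $\dim U\geq s+1$. The space $W=U^*$ is a subspace of $V$, and the dual span $(F,W)$ of $(T,U)$ fits into the diagram of Butler (see \cite{bu} and \cite{ms})
\begin{equation}\label{ebutler}
\begin{array}{ccccccccc}
0&\rightarrow&S&\rightarrow&W\otimes\cO&\rightarrow&F&\rightarrow&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\rightarrow&M_V&\rightarrow&V\otimes\cO&\rightarrow&L&\rightarrow&0.
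\end{array}
\end{equation}

\begin{remark}\label{rlinear}
The image of $F\rightarrow L$ is $L_W$. If $\dim U=s+1$, then $F$ is a line bundle, so $F\cong L_W$ and $S=M_W$.
\end{remark}

The following result contains Theorem 2.

\begin{theorem}\label{tnoH}
Let $X$ be a general $k$-gonal curve, or any curve with $k\leq 3$. Let $(L,V)$ be a generated linear series with $d\leq g+r$ and $H^0(L\otimes H^{-1})=0$. Then $M_V$ is semistable. If $S$ is a proper subbundle with $\mu(S)=\mu(M_V)$, then $d=g+r$, $r$ divides $g$, and $S=M_W$ with $\dim W=r$.
\end{theorem}

\begin{proof}
By hypothesis $f_*L$ has no summand of positive degree. Hence $V\otimes\cO\rightarrow f_*L$ is injective. If $0<kj\leq g$, Lemma \ref{lpowers} shows that
$$H^0(M_V\otimes H^j)=\ker\big(V\otimes H^0(\cO(j))\rightarrow H^0((f_*L)(j))\big)=0.$$
So $M_V$ contains no such $H^{-j}$. By Lemma \ref{lone}, every subbundle $S$ of rank $s$, $0<s<r$, satisfies
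$$\mu(S^*)\geq 1+\frac{g}{s+1}\geq 1+\frac{g}{r}\geq\frac{d}{r}.$$
This proves semistability.

Suppose that equality holds. Then $s=r-1$ and $d=g+r$. The line bundle $M_V/S$ has degree $-1-g/r$, so $r$ divides $g$. In (\ref{ebutler}), $\dim W$ is $s+1$ or $s+2$. The map $W\otimes\cO\rightarrow f_*F$ is injective, because its composite with $f_*F\rightarrow f_*L$ is. Proposition \ref{pzero} therefore excludes $\dim W=s+2$, and $S=M_W$ by Remark \ref{rlinear}.
\end{proof}

We can now prove Theorem 1.

\begin{theorem}\label{tmain}
Let $X$ be a general $k$-gonal curve, or any curve with $k\leq 3$. Let $(L,V)$ be a generated linear series such that $V=H^0(L)$ or $d\leq\min\{kr,g+r\}$. Then
\begin{enumerate}
\item if $M_V$ is not stable, each of its stable subbundles of maximal slope has the form $M_W$;
\item $M_V$ is (semi)stable if and only if $(L,V)$ is linearly (semi)stable.
\end{enumerate}
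\end{theorem}

\begin{proof}
(1) By Riemann-Roch, $d\leq g+r$ holds also when $V=H^0(L)$. If $H^0(L\otimes H^{-1})=0$, the assertion follows from Theorem \ref{tnoH}. So assume that there is a non-zero section $\sigma$ of $L\otimes H^{-1}$.

Let $S$ be a stable subbundle of maximal slope and let $s$ be its rank. Then $s<r$, and $T=S^*$ satisfies
$$\mu(T)\leq\frac{d}{r}\leq 1+\frac{g}{r}\leq 1+\frac{g}{s+1}.$$
We also have $\mu(T)\leq k$. This is clear if $d\leq kr$. If $V=H^0(L)$, the pencil $\sigma\cdot f^*H^0(\cO(1))$ is contained in $V$ and gives a subbundle $H^{-1}$ of $M_V$, so $\mu(S)\geq -k$ by maximality. By Proposition \ref{psections}, $h^0(T)=s+1$. Hence $S=M_W$ by Remark \ref{rlinear}.

(2) If $M_V$ is not stable, part (1) gives $W$ with $2\leq\dim W\leq r$ and $\mu(M_W)\geq\mu(M_V)$. The inequality is strict if $M_V$ is not semistable. The other implication holds on every curve.
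\end{proof}

\section{The components of $W^r_d(X)$}

In this section $X$ is a general $k$-gonal curve, $r\geq 2$ and $y:=g-d+r\geq 0$. We fix an irreducible component $Z$ of $W^r_d(X)$ and a general point $L\in Z$. Let $(\ell,m,y)$ be the type of $L$ and put
$$u:=u(\ell,m,y),\qquad\rho:=g-u.$$
By Theorem \ref{tlarson}(2), $\ell+m=r+1$ and $\dim Z=\rho$.

\begin{lemma}\label{lbpf}
If $\ell\geq 2$, then $L$ is generated.
\end{lemma}

\begin{proof}
If $x$ is a base point of $L$, then $L(-x)$ has type $(\ell,m,y+1)$. By Corollary \ref{cdim}, the line bundles $L$ arising in this way form a set of dimension at most $\rho-\ell+1<\dim Z$.
\end{proof}

Assume from now on that $L$ is generated. Let $W\subset H^0(L)$ be a subspace with $2\leq\dim W\leq r$ and $\mu(M_W)\geq\mu(M_L)$. Then $L_W\neq L$, and replacing $W$ by $H^0(L_W)$ does not decrease $\mu(M_W)$. To test linear stability it is therefore enough to consider generated line bundles
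$$L'=L(-D),\qquad D>0,\qquad h^0(L')=r'+1,\qquad 1\leq r'<r.$$
Let $d'$ be the degree of $L'$ and $(\ell',m',y')$ its type, and put
$$j:=\deg D,\qquad\nu:=r-r',\qquad u':=u(\ell',m',y').$$
Note that $\ell'\leq\ell$, $m'\leq m$ and $y'=y+j-\nu$.

By Corollary \ref{cdim}, $u'\leq g$, and the line bundles $L'(D)$ with given invariants form a constructible set of dimension at most $g-u'+j$. There are only finitely many choices for the invariants. As $L$ is general in $Z$, it lies in none of these sets which has dimension less than $g-u$. Hence
\begin{equation}\label{ecount}
u'-u\leq\rho\qquad\text{and}\qquad u'-u\leq j.
\end{equation}

\begin{proposition}\label{pcount}
Suppose that $m>0$ and $d>2r$, and let $\kappa:=\min\{k,d/r\}$. If $d'\leq\kappa r'$, then $\ell'=1$.
\end{proposition}

\begin{proof}
Suppose that $\ell'\geq 2$. Put $\eta:=d-\kappa r\geq 0$. The hypothesis on $d'$ reads
\begin{equation}\label{ej}
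j\geq\kappa\nu+\eta.
\end{equation}
Since $d>2r$, either $\kappa>2$, or $\kappa=2$ and $\eta>0$. In both cases $j>2\nu$.

From $d=g+r-y$ and $g=\rho+u$ we get
\begin{equation}\label{eid1}
(\kappa-1)r+\eta=\rho+(\ell-1)y+(k-\ell)m.
\end{equation}
As $r=\ell-1+m$, this can be written
\begin{equation}\label{eid2}
(\ell-1)(m-y)=\rho-\eta+(k-\kappa)m-(\ell-1)(\kappa-1).
\end{equation}
We also have
\begin{equation}\label{ekappa}
0\leq k-\kappa\leq\ell-1.
\end{equation}
Indeed, $y\geq k-\ell$ by Theorem \ref{tlarson}(2). If $\kappa<k$, then $\eta=0$, and (\ref{eid1}) gives $(\kappa-1)r\geq(k-\ell)r$.

Put $\alpha:=\ell-\ell'$, $\beta:=m-m'$ and $\lambda:=\frac{\alpha}{\ell-1}$. Then $\alpha+\beta=\nu$, $0\leq\lambda<1$ and $1-\lambda=\frac{\ell'-1}{\ell-1}$. Using (\ref{eid2}), and then $m\geq\beta$, we obtain
\begin{align*}
u'-u&=\ell'(j-\nu)+\alpha(m-y)-(k-\ell')\beta\\
&=\ell'(j-\nu)+\lambda(\rho-\eta)+\lambda(k-\kappa)m-\alpha(\kappa-1)-(k-\ell')\beta\\
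&\geq\ell'(j-\nu)+\lambda\rho-\eta-\alpha(\kappa-1)-\beta\big((1-\lambda)(k-\kappa)+\kappa-\ell'\big).
\end{align*}
By (\ref{ekappa}), $(1-\lambda)(k-\kappa)+\kappa-\ell'\leq\kappa-1$. By (\ref{ej}), $(\kappa-1)\nu+\eta\leq j-\nu$. Therefore
\begin{equation}\label{elower}
u'-u\geq(\ell'-1)(j-\nu)+\lambda\rho.
\end{equation}
On the other hand, (\ref{ecount}) gives $u'-u\leq\lambda\rho+(1-\lambda)j$. Comparing the two bounds and dividing by $1-\lambda$, we find
$$(\ell-1)(j-\nu)\leq j<2(j-\nu).$$
Hence $\ell=\ell'=2$, $\lambda=0$ and $\beta=\nu$.

Let $\cP'\subset\cP\subseteq f_*L$ be the subsheaves generated by $H^0(L')$ and $H^0(L)$. Both have rank $2$, and $\cP/\cP'$ has length $\nu$. The map $f^*\cP\rightarrow L$ is surjective and the image of $f^*\cP'$ is $L(-D)$. So $D$ is supported on at most $\nu$ fibres of $f$. The divisors of degree $j$ with this property form a family of dimension at most $\nu$. The argument which gave (\ref{ecount}) now gives $u'-u\leq\nu$. But $u'-u\geq j-\nu>\nu$ by (\ref{elower}), a contradiction.
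\end{proof}

We deduce Theorem 3. For $m=0$ we use the same parameter count as in \cite[Proposition 4.1]{bp}.

\begin{theorem}\label{tgen}
Let $X$ be a general $k$-gonal curve, $r\geq 2$ and $d\leq g+r$. Let $L$ be a general point of an irreducible component of $W^r_d(X)$ and assume that $L$ is generated. If $H^0(L\otimes H^{-1})=0$, then $M_L$ is stable. If $H^0(L\otimes H^{-1})\neq 0$, then
\begin{enumerate}
\item for $d<kr$, $M_L$ is stable;
\item for $d=kr$, $M_L$ is strictly semistable;
\item for $d>kr$, $M_L$ is not semistable and its stable subbundles of maximal slope are isomorphic to $H^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $m=0$ and that $M_L$ is not stable. By Theorem \ref{tnoH}, $y=0$ and there exists $L'$ with $r'=r-1$ and $j=1+g/r$. It has type $(r,0,g/r)$, so $u'=g$, while $u=0$. From (\ref{ecount}) we get $g\leq 1+g/r$, which forces $g=r=2$. Then $\ell=3$ and $k=2$, which is absurd.

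Now let $m>0$. Then $H^{-1}$ is a proper subbundle of $M_L$. Hence $M_L$ is not stable if $d=kr$, and not semistable if $d>kr$. Whenever $M_L$ is not stable, Theorem \ref{tmain} shows that each stable subbundle of maximal slope is $M_{L'}$ for some $L'$ as above, and maximality gives
$$\frac{d'}{r'}\leq\min\Big\{k,\frac{d}{r}\Big\}.$$

If $d>2r$, Proposition \ref{pcount} gives $\ell'=1$. Thus $L'\cong H^{r'}$ and $M_{L'}\cong(H^{-1})^{\oplus r'}$. Since $M_{L'}$ is stable, it is $H^{-1}$. This proves (1), (2) and (3) when $d>2r$.

Suppose that $d\leq 2r$; in particular $d\leq kr$. The line bundle $L'$ is special, for otherwise $d'/r'=1+g/r'>d/r$. By Clifford's theorem \cite[Chapter III]{acgh}, $d'\geq 2r'$. Hence $d'=2r'$ and $d=2r$. So $M_L$ is semistable, and it is stable if $d<2r$. This finishes the proof for $k=2$. If $k\geq 3$, then $g\geq 3$ and $X$ is not hyperelliptic, so equality in Clifford's theorem gives $L'\cong K$. Then $L=K(D)$ is non-special, $d=2g$ and $\deg D=2$. This is impossible for a general point of $Z=\Pic^{2g}(X)$. Hence $M_L$ is stable.
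\end{proof}

\begin{remark}\label{rspecial}
For particular line bundles there are other destabilizing subseries. Let $k\geq 3$ and $g\geq 2k-1$, and take $L=K\otimes H^{-1}(D)$, where $D$ consists of three points in distinct fibres of $f$. For every $x\in X$ we have $h^0(H(x))=2$, since by (\ref{eineq}) the bundle $f_*(H(x))$ contains neither $\cO(2)$ nor $\cO(1)\oplus\cO$. Therefore $H^0(H(x-D))=0$. So $L$ is non-special and generated, with $d=2g-k+1$ and $r=g-k+1$. Here $d<kr$, but the subseries $|K\otimes H^{-1}|$ satisfies
$$\frac{2g-2-k}{g-k}<\frac{2g-k+1}{g-k+1},$$
so $M_L$ is not semistable.
\end{remark}

\section{Rank $n$ and $n+1$ sections}

Finally we prove Theorem 4.

\begin{theorem}\label{tbn}
Let $X$ be a general $k$-gonal curve, $n\geq 2$, $d<kn$ and $d\leq g+n$. Then
\begin{enumerate}
\item $B(n,d,n+1)\neq\emptyset$ if and only if $W^n_d(X)\neq\emptyset$;
\item if $g-(n+1)(g-d+n)\leq 0$, then $B(n,d,n+2)=\emptyset$.
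\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $W^n_d(X)\neq\emptyset$ and let $L$ be a general point of one of its components. Since $d<kn$, the series $|L|$ is not composed with the pencil. By Lemma \ref{lbpf} and Theorem \ref{tgen}, $L$ is generated and $M_L$ is stable. Hence $M_L^*\in B(n,d,n+1)$.

Conversely, let $E\in B(n,d,n+1)$. The subsheaf generated by $H^0(E)$ has the form $\cO^{\oplus a}\oplus T$, where $T$ is generated, $H^0(T^*)=0$ and $T$ has rank $s$ with $1\leq s\leq n-a$. Every non-zero subsheaf of $T$ has slope at most $d/n<k$.

To finish (1) we may assume that $y:=g-d+n>0$. Then $\delta:=\deg T\leq sd/n<g+s$. Form the sequence (\ref{eline}) with $t=1$ and let $\ell:=\rk\cE$, so that $\ell\leq s+1$ and $e\geq s+1-\ell$. By (\ref{efull}), $\ell<k$. By (\ref{eineq}),
$$\ell\delta\geq(\ell-1)(g+\ell-k)+ks.$$
Multiplying by $n/s\geq 1$ and using $g\geq k$, we get
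$$\ell d\geq(\ell-1)(g+\ell-k)+kn.$$
This is the inequality $u(\ell,n+1-\ell,y)\leq g$. Let $\cP$ be the balanced bundle of rank $\ell$ and degree $n+1-\ell$, and $\cQ$ the balanced bundle of rank $k-\ell$ and degree $-y-(k-\ell)$. Then
$$h^1(\End(\cP\oplus\cQ))=u(\ell,n+1-\ell,y)\leq g.$$
By Theorem \ref{tlarson}(1), $\cP\oplus\cQ$ is the direct image of a line bundle. This line bundle has degree $d$ and $n+1$ independent sections, so $W^n_d(X)\neq\emptyset$.

Under the hypothesis of (2),
$$\mu(T)\leq\frac{d}{n}\leq 1+\frac{g}{n+1}\leq 1+\frac{g}{s+1}.$$
By Proposition \ref{psections}, $h^0(E)=a+h^0(T)=a+s+1\leq n+1$.
\end{proof}

\end{document}
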